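\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ve}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BS}{\mathbb{S}^2}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\uu}{\mathrm{u}}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Nematic-isotropic transition via a cubic calibration]
{Nematic-isotropic phase transition in liquid crystals:\\
a short proof via a cubic calibration}
\author{Claude}
\date{Autonomous unpublished manuscript}

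\begin{abstract}
We consider the gradient flow of the Landau--de Gennes energy at the critical
temperature. As the elastic coefficient tends to zero, well-prepared solutions
converge to a nematic droplet whose boundary moves by mean curvature and whose
director solves the harmonic map heat flow with a Neumann condition. We give a
short proof of this theorem in the form due to Laux and Liu. At the critical
temperature the bulk potential is half the squared gradient of a cubic
polynomial. With this polynomial as calibration, the modulated energy is a sum
of two squares. A single differentiation along the motion of the interface then
yields all the estimates needed to pass to the limit.
\end{abstract}

\maketitle

\section{Introduction}

In the Landau--de Gennes theory \cite{dGP}, the local order of a nematic liquid
crystal is described by a matrix in
\[
\Q=\{q\in\R^{3\times3}\mid q=q^T,\ \tr q=0\},\qquad p:q=\tr(p^Tq).
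\]
The energy of a configuration in a smooth bounded domain $\Omega\subset\R^n$ is
the integral of $\frac\ve2|\nabla Q|^2+\frac1\ve F(Q)$, where $\ve\in(0,1]$ and
\begin{equation}\label{bulk}
F(q)=\frac a2|q|^2-\frac b3\tr q^3+\frac c4|q|^4,\qquad a,b,c>0 .
\end{equation}
We work at the critical temperature, that is, $b^2=27ac$. Then $F\ge0$, and its
zero set is $\Z=\{0\}\cup\N$. Here $0$ is the isotropic state, and the nematic
states form the manifold
\[
\N=\Big\{s_+\big(\uu\otimes\uu-\tfrac13I_3\big)\ \Big|\ \uu\in\BS\Big\},
\qquad s_+=\sqrt{3a/c}.
\]
The transition between the two phases is modeled by the gradient flow
\begin{equation}\label{flow}
\begin{aligned}
\p_tQ_\ve&=\Delta Q_\ve-\ve^{-2}\nabla_qF(Q_\ve)
 &&\text{in }\Omega_T:=\Omega\times(0,T),\\
Q_\ve&=0&&\text{on }\p\Omega\times(0,T),\\
Q_\ve(\cdot,0)&=Q_\ve^{in}&&\text{in }\Omega,
\end{aligned}
\end{equation}
where $\nabla_q$ denotes the gradient in $\Q$ and
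$Q_\ve^{in}\in H^1_0\cap L^\infty(\Omega;\Q)$. By standard parabolic theory the
solution is bounded, belongs to $C([0,T];H^1_0)$, and is smooth on
$\overline\Omega\times(0,T]$.

Laux and Liu \cite{LL} identified the limit of \eqref{flow} as $\ve\downarrow0$
under an energy condition on the data. The interface moves by mean curvature, and
the director follows the harmonic map heat flow with a Neumann condition. Their
proof has two parts: a modulated energy inequality adapted from Fischer, Laux and
Simon \cite{FLS}, and a passage to the limit in the commutator form of
\eqref{flow}. We keep this plan. Two observations remove most of the work.

(i) \emph{The potential is a perfect square.} When $b^2=27ac$,
\begin{equation}\label{square}
F=\tfrac12|\nabla_q\Psi|^2,\qquad
\Psi(q):=\frac{\sqrt a}{2}|q|^2-\frac{\sqrt{3c}}{3}\tr q^3 .
\end{equation}
The polynomial $\Psi$ can therefore replace the quasi-distance function of
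\cite{LL}. It needs no regularization, and its gradient visibly commutes with
$q$. The modulated energy becomes the sum of squares \eqref{sos}, so there is no
coercivity lemma to prove.

(ii) \emph{The energy should be differentiated along the motion of the
interface.} Let $D_t$ be the material derivative of a velocity field that
transports the signed distance function. Applying $D_t$ to the energy density
gives the identity \eqref{identity}, whose right-hand side is a quadratic form in
$D_tQ_\ve$ and the two squared quantities. No approximate normal, approximate
curvature or projection in $\Q$ is needed. The resulting bound on $D_tQ_\ve$
also gives compactness in time on the whole of $\Omega$.

Apart from textbook facts, the only result we quote is the orientability of $H^1$
line fields, which is also used in \cite{LL}.

\section{Main results}\label{sec main}

Let $I_t\subset\Omega$, $t\in[0,T]$, be a smoothly evolving closed hypersurface.
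It encloses the domain $\Omega^+(t)\Subset\Omega$, and we put
$\Omega^-(t)=\Omega\setminus\overline{\Omega^+(t)}$ and
\[
\Omega_T^\pm=\bigcup_{0<t<T}\Omega^\pm(t)\times\{t\}.
\]
Let $d(x,t)$ be the signed distance to $I_t$, positive in $\Omega^+(t)$. Motion by
mean curvature means that
\begin{equation}\label{mcf}
\p_td=\Delta d\quad\text{on }I_t .
\end{equation}
Fix a small $\delta\in(0,1)$ such that $\{|d|\le2\delta\}$ does not meet
$\p\Omega$ and $d$ is smooth on this set. Let $\eta$ be a smooth even function,
nonincreasing on $[0,\infty)$, with $\eta(r)=1-r^2$ for $|r|\le\delta/2$ and
$\eta(r)=0$ for $|r|\ge\delta$. The field $\xi=\eta(d)\nabla d$ extends the inner
normal of $I_t$ and satisfies
\begin{equation}\label{length}
1-|\xi|^2\ \ge\ 1-|\xi|\ \ge\ \min\{d^2,\delta^2/4\}.
\end{equation}

The hypothesis of \cite{LL} involves the quasi-distance function of Sternberg
\cite{St} and Fonseca--Tartar \cite{FT},
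\[
d^F(q)=\inf\Big\{\int_0^1\sqrt{2F(\gamma)}\,|\gamma'|\,ds\ \Big|\
\gamma\in C^{0,1}([0,1];\Q),\ \gamma(0)\in\N,\ \gamma(1)=q\Big\}.
\]
Let $d^F_\ve$ be the convolution of $d^F$ with a smooth probability density
supported in $\{|q|\le\ve^4\}$, and set
\begin{equation}\label{LLenergy}
E_\ve[Q_\ve|I](t)=\int_\Omega\Big(\frac\ve2|\nabla Q_\ve|^2
+\frac{F(Q_\ve)+\ve^3}{\ve}+\xi\cdot\nabla\big(d^F_\ve(Q_\ve)\big)\Big)\,dx .
\end{equation}
We use this functional only at $t=0$, in order to prove the theorem for the same
class of data as in \cite{LL}.

\begin{theorem}\label{main}
Let $I_t$ move by mean curvature and let $\Omega^+(t)$ be simply connected.
Suppose that, with $c_0,c_1$ independent of $\ve$,
\begin{equation}\label{prepared}
\|Q_\ve^{in}\|_{L^\infty(\Omega)}\le c_0,\qquad E_\ve[Q_\ve|I](0)\le c_1\ve,
\end{equation}
and that the nematic phase initially occupies $\Omega^+(0)$:
\begin{equation}\label{phase}
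|Q^{in}_\ve|^2\to\tfrac23s_+^2\,\1_{\Omega^+(0)}\quad\text{in }L^1(\Omega).
\end{equation}
Then there are $\ve_k\downarrow0$ and $\uu\in H^1(\Omega_T^+;\BS)$ such that
$Q_{\ve_k}\to Q$ strongly in $C([0,T];L^2(\Omega))$, where
\begin{equation}\label{limit}
Q=s_+\big(\uu\otimes\uu-\tfrac13I_3\big)\ \text{ in }\Omega_T^+,\qquad
Q=0\ \text{ in }\Omega_T^- .
\end{equation}
The director $\uu$ is a weak solution of the harmonic map heat flow with
homogeneous Neumann condition on $I_t$: for all
$\varphi\in C^1(\overline\Omega\times[0,T];\R^3)$,
\begin{equation}\label{weak}
\int_{\Omega_T^+}(\p_t\uu\wedge\uu)\cdot\varphi\,dxdt
=-\sum_{i=1}^n\int_{\Omega_T^+}(\p_i\uu\wedge\uu)\cdot\p_i\varphi\,dxdt .
\end{equation}
If $\Omega^-(0)$ is connected and \eqref{phase} is not assumed, then either the
same conclusions hold or $Q_{\ve_k}\to0$ in $C([0,T];L^2(\Omega))$.
\end{theorem}

\begin{remark}
This is \cite[Theorem 2.1]{LL}, whose standing assumptions include the $L^\infty$
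bound. We have made two necessary corrections to the statement in the October 2020
preprint.

First, the last term of \eqref{LLenergy} is printed there with a minus sign,
although $d^F$ decreases towards the nematic phase and $\xi$ points into it. With
that sign, bounded data converging to a limit of the form \eqref{limit} would have
modulated energy at least $d^F(0)\mathcal H^{n-1}(I_0)-o(1)$, by the divergence
theorem. The hypothesis would then contradict the conclusion.

Second, \eqref{phase} is left implicit there. It cannot be omitted, since
$Q_\ve\equiv0$ satisfies \eqref{prepared}. It costs no generality, because along
$\ve_k$ it follows from the conclusion at $t=0$. The data constructed in \cite{LL}
satisfy both \eqref{prepared} and \eqref{phase}; see Remark \ref{rem data}.
\end{remark}

The limit system is an instance of the one predicted by Rubinstein, Sternberg and
Keller \cite{RSK}. For the Landau--de Gennes model it was derived and then
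justified by Fei, Wang, Zhang and Zhang \cite{FWZZ1,FWZZ2}, using matched
expansions and spectral estimates. The modulated energy method of \cite{FLS}
builds on \cite{JS,FH}. After \cite{LL}, it was applied by Liu \cite{Liu} to
potentials with high-dimensional wells, by Su \cite{Su} to the Beris--Edwards
system, and by Wang \cite{Wang} to the matrix-valued Allen--Cahn equation. These
three works also calibrate with a quasi-distance function. For anisotropic
elasticity, see \cite{DRW,LWZ}.

Several of our tools come from earlier work. The form of the modulated energy,
the field $\xi$, and the transport of $\xi$ by an extended normal velocity are
from \cite{FLS}. Completing a square by means of a superpotential is Bogomolny's
device \cite{Bog}. The commutator form of \eqref{flow} goes back to Chen
\cite{Chen} and Shatah \cite{Sh}. Its use to capture the Neumann condition is due
to \cite{LL}, where a bound on the material derivative is also deduced. Our
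contribution is to use \eqref{square} and \eqref{identity} to shorten the
argument. The identity \eqref{square} is elementary and may be known, but we have
not seen it used for this problem.

Section \ref{sec pre} introduces the cubic calibration and restates
\eqref{prepared} in terms of it. Section \ref{sec ineq} proves the modulated
energy inequality, and Section \ref{sec conv} passes to the limit. Repeated indices
$i,j$ are summed from $1$ to $n$, we write $[p,q]=pq-qp$, and constants $C$ do not
depend on $\ve$ or $t$.

\section{Preliminaries}\label{sec pre}

The gradient of $\Psi$ in $\Q$ is
\[
G(q)=\sqrt a\,q-\sqrt{3c}\,\big(q^2-\tfrac13|q|^2I_3\big).
\]
Both $G(q)$ and $\nabla_qF(q)$ are linear combinations of $I_3$, $q$ and $q^2$.
Hence
\begin{equation}\label{commute}
[G(q),q]=[\nabla_qF(q),q]=0 .
\end{equation}
For $N=\uu\otimes\uu-\frac13I_3$ with $\uu\in\BS$ we have
$N^2-\frac13|N|^2I_3=\frac13N$, so that
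\begin{equation}\label{ray}
G(sN)=\sqrt a\,s\,(1-s/s_+)\,N .
\end{equation}
The lower bound in the next lemma is known up to the constant; see for instance
\cite[Section 2]{LWZ}.

\begin{lemma}\label{algebra}
For every $q\in\Q$ we have $F(q)=\frac12|G(q)|^2\ge\frac a8\dist^2(q,\Z)$.
\end{lemma}

\begin{proof}
The Cayley--Hamilton theorem gives $\tr q^4=\frac12|q|^4$, and therefore
$|q^2-\frac13|q|^2I_3|^2=\frac16|q|^4$. Since $\frac b3=\sqrt{3ac}=cs_+$,
\[
\tfrac12|G(q)|^2=\tfrac a2|q|^2-\sqrt{3ac}\,\tr q^3+\tfrac c4|q|^4=F(q).
\]
Let $\lambda\ge0$ be the largest eigenvalue of $q$ and let $\mu,\nu$ be the other
two. Choose $p\in\N$ whose director is an eigenvector for $\lambda$. Then
$|p|^2=2a/c$, $p:q=s_+\lambda$, $\frac12|q|^2=\mu^2+\mu\nu+\nu^2$ and
$\tr q^3=3\lambda\mu\nu$. It follows that
\[
F(q)-\tfrac c4|q|^2|q-p|^2=\tfrac b3\big(\tfrac12\lambda|q|^2-\tr q^3\big)
=\tfrac b3\lambda(\mu-\nu)^2\ge0 .
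\]
Of the numbers $|q|$ and $|q-p|$, the larger is at least $|p|/2$ and the smaller
is at least $\dist(q,\Z)$. This proves the lower bound.
\end{proof}

Omitting the index $\ve$ from the auxiliary quantities, we set
\[
\psi=\ve^{-1}\Psi(Q_\ve),\qquad g=\ve^{-1}G(Q_\ve),\qquad
B_i=\p_iQ_\ve-\xi_i\,g,\qquad |B|^2=B_i:B_i .
\]
Our modulated energy is
\begin{equation}\label{density}
\E_\ve(t)=\int_\Omega e\,dx,\qquad
e=\tfrac12|\nabla Q_\ve|^2+\ve^{-2}F(Q_\ve)-\xi\cdot\nabla\psi .
\end{equation}
Since $\ve^{-2}F(Q_\ve)=\frac12|g|^2$ and $\p_i\psi=g:\p_iQ_\ve$, we have
\begin{align}
e&=\tfrac12|B|^2+\tfrac12(1-|\xi|^2)|g|^2,\label{sos}\\
e&\ge\tfrac12(1-|\xi|)\big(|\nabla Q_\ve|^2+|g|^2\big).\label{away}
\end{align}

\begin{lemma}\label{transfer}
Suppose $\|Q^{in}_\ve\|_{L^\infty}\le c_0$. Then $E_\ve[Q_\ve|I](0)=O(\ve)$ if and
only if $\E_\ve(0)=O(1)$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the constant value of $\Psi$ on $\N$. Since
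$\sqrt{2F}=|\nabla_q\Psi|$, every path from $\N$ to $0$ satisfies
$\int\sqrt{2F(\gamma)}|\gamma'|\ge\sigma$. By \eqref{ray}, a straight segment gives
equality. Thus $d^F(0)=\sigma$, and $d^F+\Psi-\sigma$ vanishes on $\Z$.

Along any segment, each of $d^F$ and $\Psi$ changes by at most the integral of
$|G|$. In particular $d^F$ is locally Lipschitz, so $|d^F_\ve-d^F|\le C\ve^4$ on
$\{|q|\le c_0\}$. Join such a $q$ to a nearest point of $\Z$. On this segment
$|G|\le C\dist(q,\Z)$, because $G$ is smooth and vanishes on $\Z$. With Lemma
\ref{algebra} we obtain
\[
|d^F_\ve(q)+\Psi(q)-\sigma|\le C\dist^2(q,\Z)+C\ve^4\le CF(q)+C\ve^4 .
\]
An integration by parts now gives
\begin{align*}
\big|E_\ve[Q_\ve|I](0)-\ve\,\E_\ve(0)\big|
&=\Big|\ve^2|\Omega|-\int_\Omega(\dv\xi)\,(d^F_\ve+\Psi-\sigma)(Q^{in}_\ve)\,dx\Big|\\
&\le C\ve^2+C\int_\Omega F(Q^{in}_\ve)\,dx .
\end{align*}
The terms containing $\xi$ in $E_\ve[Q_\ve|I](0)$ and in $\ve\E_\ve(0)$ are bounded,
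again by integration by parts. Hence either of the two conditions implies
$\int_\Omega F(Q_\ve^{in})\,dx\le C\ve$, and the lemma follows.
\end{proof}

The following two remarks are not needed for the proof of Theorem \ref{main}.

\begin{remark}
Taking $\delta$ small is no restriction. If $\hat\xi$ is built from a narrower
cutoff, then $|\xi-\hat\xi|\le C(1-|\xi|)$. By \eqref{away}, the corresponding
density satisfies $\hat e=e+(\xi-\hat\xi)\cdot\nabla\psi\le Ce$.
\end{remark}

\begin{remark}\label{rem data}
Let $N=\uu^{in}\otimes\uu^{in}-\frac13I_3$ with $\uu^{in}\in H^1(\Omega;\BS)$, and let
$S(r)=\frac{s_+}2(1+\tanh\frac{\sqrt a\,r}2)$. The data of \cite{LL} are
$Q^{in}_\ve=S_\ve N$, where $S_\ve$ equals $S(d/\ve)$ in a fixed neighborhood of $I_0$
and is glued to $s_+\1_{\Omega^+(0)}$ by a cutoff. They clearly satisfy
\eqref{phase}. Since $S'=\sqrt a\,S(1-S/s_+)$, formula \eqref{ray} gives, in that
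neighborhood,
\[
g=\ve^{-1}S'(d/\ve)N,\qquad B_i=(1-\eta(d))\,\p_id\;g+S_\ve\,\p_iN .
\]
Outside it, $g$ and $\nabla S_\ve$ are exponentially small. As $1-\eta(d)\le Cd^2$ and
$rS'(r)$ is bounded, \eqref{sos} yields $e\le C(1+|\nabla\uu^{in}|^2)$. So
\eqref{prepared} holds by Lemma \ref{transfer}.
\end{remark}

\section{The modulated energy inequality}\label{sec ineq}

Choose $\chi\in C_c^\infty((-2\delta,2\delta))$ with $\chi=1$ on $[-\delta,\delta]$,
and define
\[
V=-\chi(d)\,\p_td\,\nabla d,\qquad D_t=\p_t+V\cdot\nabla .
\]
Then $D_td=0$ where $|d|\le\delta$. With $h(r)=\int_0^r\eta$, the functions $h(d)$ and
$|\xi|=\eta(d)$ are smooth on $\overline\Omega\times[0,T]$ and
\begin{equation}\label{transport}
D_t\big(h(d)\big)=0,\qquad D_t|\xi|=0 .
\end{equation}
We shall use the rule
\begin{equation}\label{rule}
D_t\p_if=\p_iD_tf-\p_iV_j\,\p_jf .
\end{equation}
Applied to $\xi=\nabla(h(d))$, it gives
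\begin{equation}\label{Dxi}
D_t\xi_i=-\p_iV_j\,\xi_j,\qquad
\p_iV_j\,\xi_i\xi_j=-\tfrac12D_t|\xi|^2=0 .
\end{equation}
The law of motion enters only through the smooth function
\[
\rho:=\dv\xi+V\cdot\xi=\eta'(d)+\eta(d)(\Delta d-\p_td).
\]
It vanishes on $I_t$ by \eqref{mcf}, so \eqref{length} implies
\begin{equation}\label{rho}
\rho^2\le C(1-|\xi|^2).
\end{equation}

\begin{prop}\label{gronwall}
For $t\in(0,T]$, the solution of \eqref{flow} satisfies
\[
\frac d{dt}\E_\ve+\frac12\int_\Omega|D_tQ_\ve|^2\,dx\le C\,\E_\ve .
\]
\end{prop}

This is a consequence of the following identity.

\begin{lemma}\label{lem identity}
With $w=D_tQ_\ve$,
\begin{equation}\label{identity}
\frac d{dt}\E_\ve+\int_\Omega|w|^2\,dx
=\int_\Omega\Big((\dv V)\,e-\p_iV_j\,B_i:B_j+w:(V_iB_i+\rho\,g)\Big)\,dx .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{gronwall}]
By \eqref{sos} and \eqref{rho} we have $|B|^2+\rho^2|g|^2\le Ce$. Hence the
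integrand on the right of \eqref{identity} is at most $\frac12|w|^2+Ce$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem identity}]
Apply $D_t$ to the density in \eqref{density}. Using \eqref{rule}, the first
identity in \eqref{Dxi}, and $D_t\psi=g:w$, we find
\begin{align*}
D_te={}&\p_iQ_\ve:\p_iw+\ve^{-2}\nabla_qF(Q_\ve):w-\xi\cdot\nabla(g:w)\\
&-\p_iV_j\big(\p_iQ_\ve:\p_jQ_\ve-\xi_i\,\p_j\psi-\xi_j\,\p_i\psi\big).
\end{align*}
The last bracket equals $B_i:B_j-\xi_i\xi_j|g|^2$. By the second identity in
\eqref{Dxi}, the second line is therefore $-\p_iV_j\,B_i:B_j$.

In the first line we integrate by parts. Since $w=0$ on $\p\Omega$, equation
\eqref{flow} shows that its integral is
\[
\int_\Omega w:\big(-\p_tQ_\ve+(\dv\xi)\,g\big)\,dx
=\int_\Omega w:\big(-w+V_iB_i+\rho\,g\big)\,dx ,
\]
where we substituted $\p_tQ_\ve=w-V_iB_i-(V\cdot\xi)g$. Finally,
$\frac d{dt}\E_\ve=\int_\Omega(D_te+(\dv V)e)\,dx$, because $V$ vanishes near
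$\p\Omega$.
\end{proof}

\section{Convergence to the harmonic map heat flow}\label{sec conv}

Assume \eqref{prepared}. Since $\nabla_qF(q):q>0$ for large $|q|$, the maximum
principle for $|Q_\ve|^2$ gives $|Q_\ve|\le C$. Lemma \ref{transfer}, Proposition
\ref{gronwall} and Gr\"onwall's inequality bound $\E_\ve$ on $[0,T]$. With
\eqref{sos} and \eqref{away}, we obtain
\begin{equation}\label{bounds}
\sup_{t\in[0,T]}\int_\Omega\Big(|B|^2+(1-|\xi|)\big(|\nabla Q_\ve|^2
+\ve^{-2}F(Q_\ve)\big)\Big)dx+\int_{\Omega_T}|D_tQ_\ve|^2\,dxdt\le C .
\end{equation}

Let $X_t$ be the flow of $V$, with $X_0=\mathrm{id}$. This is a smooth family of
diffeomorphisms of $\overline\Omega$. By \eqref{transport} it preserves $|\xi|$ and
maps $\Omega^\pm(0)$ onto $\Omega^\pm(t)$. In particular $\Omega_T^\pm$ is
diffeomorphic to $\Omega^\pm(0)\times(0,T)$.

\begin{prop}\label{compact}
There are $\ve_k\downarrow0$ and a map $Q$ such that $Q_{\ve_k}\to Q$ strongly in
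$C([0,T];L^2(\Omega))$ and weakly in $H^1_{loc}(\Omega_T^\pm)$. If \eqref{phase}
holds, then
\begin{equation}\label{wells}
Q\in\N\ \text{ a.e.\ in }\Omega_T^+,\qquad Q=0\ \text{ a.e.\ in }\Omega_T^- .
\end{equation}
If instead $\Omega^+(0)$ and $\Omega^-(0)$ are connected, then either
\eqref{wells} holds or $Q\equiv0$.
\end{prop}

\begin{proof}
Put $\widetilde Q_\ve(y,t)=Q_\ve(X_t(y),t)$. By \eqref{bounds},
$\p_t\widetilde Q_\ve$ is bounded in $L^2(\Omega_T)$, so the maps
$t\mapsto\widetilde Q_\ve(\cdot,t)\in L^2(\Omega)$ are equicontinuous. By
\eqref{bounds} and \eqref{length}, their values are bounded in
$H^1_{loc}(\Omega\setminus I_0)$. They are also bounded in $L^\infty(\Omega)$, and
hence precompact in $L^2(\Omega)$. The Arzel\`a--Ascoli theorem gives a subsequence
converging in $C([0,T];L^2(\Omega))$, and undoing the change of variables gives
the same for $Q_{\ve_k}$. Moreover, \eqref{bounds} bounds $\nabla Q_\ve$ and
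$\p_tQ_\ve=D_tQ_\ve-V_i\p_iQ_\ve$ in $L^2_{loc}(\Omega_T^\pm)$. This gives the weak
convergence.

By \eqref{bounds} we have $F(Q)=0$ a.e., so $Q\in\Z$ a.e. Thus $|Q|^2$ belongs to
$H^1_{loc}(\Omega_T^\pm)$ and takes only the values $0$ and $\frac23s_+^2$. It is
therefore constant on each component of $\Omega_T^\pm$. Under \eqref{phase},
continuity at $t=0$ identifies these constants and proves \eqref{wells}. In the
second case there is only one constant on each side. The one on $\Omega_T^-$ is zero,
because the maps $Q_\ve(\cdot,t)$ vanish on $\p\Omega$ and are bounded in $H^1$
near $\p\Omega$.
\end{proof}

To define the director we quote the following lifting theorem \cite{BC,BZ}; see
\cite[Theorem 1]{MVS}, with $s=1$ and $p=2$, for a statement in every dimension.
\begin{quote}
\emph{If $U\subset\R^m$ is a ball and $Q\in H^1(U;\N)$, then
$Q=s_+(\uu\otimes\uu-\frac13I_3)$ for some $\uu\in H^1(U;\BS)$.}
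\end{quote}
Two liftings on a connected open set differ by a constant sign, since their scalar
product is an $H^1$ function with values $\pm1$. By monodromy, the theorem
therefore holds on every simply connected open set, with $H^1_{loc}$ in place of
$H^1$.

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{compact} we may assume \eqref{wells}. Since $\Omega_T^+$ is simply
connected, \eqref{limit} holds with some $\uu\in H^1_{loc}(\Omega_T^+;\BS)$.

Write $\p_0=\p_t$ and $J^\ve_\alpha=[\p_\alpha Q_\ve,Q_\ve]$ for $0\le\alpha\le n$. By
\eqref{commute},
\[
J_i^\ve=[B_i,Q_\ve],\qquad J_0^\ve=[D_tQ_\ve,Q_\ve]-V_iJ_i^\ve .
\]
So \eqref{bounds} shows that each $J_\alpha^\ve$ is bounded in $L^2(\Omega_T)$. Along a
further subsequence, $J_\alpha^{\ve_k}\rightharpoonup J_\alpha$ in $L^2(\Omega_T)$.
Locally in $\Omega_T^\pm$, the commutator $J_\alpha^{\ve_k}$ pairs a weakly convergent
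factor with a strongly convergent one, so $J_\alpha=[\p_\alpha Q,Q]$ there. The
interface has measure zero, and hence
\begin{equation}\label{current}
J_\alpha=s_+^2\,(\p_\alpha\uu\otimes\uu-\uu\otimes\p_\alpha\uu)\,\1_{\Omega_T^+}
\quad\text{a.e.\ in }\Omega_T .
\end{equation}
In particular $\p_\alpha\uu=s_+^{-2}J_\alpha\uu\in L^2(\Omega_T^+)$, which proves
$\uu\in H^1(\Omega_T^+;\BS)$.

Taking the commutator of \eqref{flow} with $Q_\ve$ and using \eqref{commute} gives
$J_0^\ve=\p_iJ_i^\ve$. Since $J_i^\ve=0$ on $\p\Omega$,
\[
\int_{\Omega_T}\big(J_0^\ve\,\zeta+J_i^\ve\,\p_i\zeta\big)\,dxdt=0
\qquad\text{for all }\zeta\in C^1(\overline\Omega\times[0,T]).
\]
This identity is linear in the $J^\ve_\alpha$, so it holds for their weak limits. By
\eqref{current}, the entries $(2,3)$, $(3,1)$ and $(1,2)$ of $J_\alpha$ are the three
components of $s_+^2(\p_\alpha\uu\wedge\uu)\1_{\Omega_T^+}$. Testing them with the three
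components of $\varphi$ and adding gives \eqref{weak}.
\end{proof}

\end{document}
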